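# Steklov rigidity of geodesic balls in all dimensions and under lower curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $n\ge3$, every geodesic ball in a simply connected space form is determined by its Steklov spectrum among compact manifolds of the same constant curvature. Unless it is a hemisphere, it is determined among Einstein manifolds with the same Einstein constant. For convex balls we prove rigidity under curvature inequalities. In particular, the Euclidean ball is determined among manifolds of nonnegative sectional curvature for all $n\ge3$, of nonnegative Ricci curvature for $3\le n\le62$, and of nonnegative scalar curvature for $n=3$.

## 1. Introduction

Let $(\Omega,g)$ be a smooth compact connected Riemannian manifold with nonempty boundary $\Sigma$. We do not assume that $\Omega$ is orientable or that $\Sigma$ is connected. The Steklov spectrum $0=\sigma_0<\sigma_1\le\cdots$ is the spectrum of the Dirichlet-to-Neumann operator $\Lambda$.

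Let $B$ be a closed geodesic ball of radius $\rho$ in the simply connected $n$-dimensional space form $\mathbb M_\kappa$, with $\sqrt\kappa\rho<\pi$ if $\kappa>0$. We call $B$ *convex* if $\kappa\le0$ or $2\sqrt\kappa\rho\le\pi$.

**Known results.**

- Polterovich and Sher [PS] proved that the Steklov spectrum determines the ball among domains in $\mathbb R^3$ with connected boundary.
- Speciel [Sp] proved this among all smooth bounded domains in $\mathbb R^n$, for every $n\ge 3$.
- Wang and Yun [WY] proved that, for $n=3$, a convex ball $B$ is determined among compact manifolds of constant curvature $\kappa$. For nonconvex $B$ and $n=3$, they proved it among domains in the sphere.

We remove the restrictions on dimension and radius in [WY], and we weaken the assumption of constant curvature.

**Theorem.** *Let $n\ge3$, and suppose that $\Omega$ has the same Steklov spectrum as $B\subset\mathbb M_\kappa$. Then $\Omega$ is isometric to $B$ under any one of the following hypotheses.*

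- **(A)** *$\Omega$ has constant sectional curvature $\kappa$.*
- **(B)** *$\operatorname{Ric}=(n-1)\kappa g$, and $B$ is not a hemisphere.*
- **(C)** *$B$ is convex, $\operatorname{Ric}\ge(n-1)\kappa g$, and the sectional curvatures of $g$ are at least $\kappa$ at points of $\Sigma$.*
- **(D)** *$B$ is convex, $\operatorname{Ric}\ge(n-1)\kappa g$, and $n\le62$. If $n=4$, assume also that $\kappa=0$.*
- **(E)** *$n=3$, $\kappa=0$, and the scalar curvature satisfies $\operatorname{Scal}\ge0$.*

Part (A) covers every radius and every possible dimension. It fails for $n=2$, where complementary spherical caps are isospectral. We do not know whether the dimension restrictions in (D) are necessary.

Sections 2–4 use local spectral invariants and comparison geometry. Local invariants cannot prove (A) for nonconvex balls, because $\mathbb{RP}^n$ minus a ball has the same boundary collar as $S^n$ minus a ball. Section 5 separates such manifolds by an exponentially small tunnelling effect. Section 6 uses the positive mass theorem to prove (E) and the case $n=4$ of (D).

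**Conventions.** Laplacians are nonnegative and $\nu$ is the outward normal. Weyl's law gives $\dim\Omega=n$. Put $d=n-1$ and rescale so that $\partial B$ is the unit sphere $S^d$. Its principal curvature $\lambda$ satisfies $\kappa+\lambda^2=1$. The ball is convex when $\lambda\ge0$, and is a hemisphere when $\lambda=0$. We set
$$b=\tfrac{d-1}{2}\lambda .$$

## 2. Local spectral invariants

Near $\Sigma$ write $g=dt^2+g_t$, where $t$ is the distance to $\Sigma$. Put
$$A=-\tfrac12g_t^{-1}g_t',\qquad H=\operatorname{tr}A,\qquad \mathcal R=R(\cdot,\partial_t)\partial_t,\qquad N=\operatorname{tr}\mathcal R=\operatorname{Ric}(\partial_t,\partial_t).$$
We identify symmetric tensors with endomorphisms and write $X^\circ$ for the trace-free part of $X$. On $\Sigma$ put
$$h=A,\qquad \ell=H/d,\qquad \mathcal R_i=\nabla_t^i\mathcal R,\qquad N_i=\partial_t^iN,\qquad T=\mathcal R_0^\circ .$$
Let $S,E,W$ be the scalar, trace-free Ricci and Weyl curvatures of $g_0$. The Riccati and Gauss equations are
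$$A'=A^2+\mathcal R,\qquad \operatorname{Ric}_{g_t}=\operatorname{Ric}^\top-\mathcal R+HA-A^2.\tag{1}$$

By Lee and Uhlmann [LU], modulo smoothing operators, $\Lambda$ is the value at $t=0$ of the unique family of classical pseudodifferential operators with principal symbol $|\xi|_{g_t}$ that solves
$$\Lambda_t^2-\Lambda_t'+H\Lambda_t=\Delta_{g_t}.\tag{2}$$

For $c\in\mathbb R$ let $\zeta_c(z)=\sum_j\max(1,\sigma_j+c)^{-z}$. By [Se], $\zeta_c$ is meromorphic with at most simple poles, and is regular at $0$. Define the spectral invariants
$$I_j^c=\frac{d(2\pi)^d}{|S^{d-1}|}\operatorname*{Res}_{z=d-j}\frac{\zeta_c(z)}z .$$
We use three standard facts about them.

**Locality.** The invariant $I^c_j$ is the integral over $\Sigma$ of a universal linear combination of complete contractions of weight $j$. The factors are $c$, $h$, $\operatorname{Rm}_{g_0}$ and $\mathcal R_i$, of weights $1,1,2,i+2$, and their tangential covariant derivatives. Each derivative adds weight one. This follows from (2), Seeley's construction and Weyl's invariant theory; see [PS], [WY, §§3–5] and [G]. As in [WY], we find the coefficients by evaluating on model collars.

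**Flat tori.** Suppose that $\Lambda+c$ is a Fourier multiplier with symbol asymptotic to $r(1+\sum_{i\ge1} e_i(\omega)r^{-i})$, where $\xi=r\omega$ and $|\omega|=1$. Expand its $(-z)$-th power. For $j=1,\dots,5$, this shows that $I_j^c$ is $d|\Sigma|$ times the average over $\omega$ of, respectively,
$$-e_1,\qquad -e_2+\tfrac{d-1}2e_1^2,\qquad -e_3,\qquad -e_4+\tfrac{d-3}2e_2^2,\qquad -e_5+(d-4)e_2e_3.\tag{3}$$
The last three expressions assume $e_1=0$. The average of $X(\omega,\omega)$ is $\operatorname{tr}X/d$, and that of $X^\circ(\omega,\omega)^2$ is $2|X^\circ|^2/(d(d+2))$.

**Square roots.** Suppose that $\Lambda+c=(\Delta_{g_0}+c^2)^{1/2}$ modulo smoothing operators. Write $\operatorname{Tr}e^{-u(\Delta_{g_0}+c^2)}\sim(4\pi u)^{-d/2}\sum U_ku^k$. The Mellin transform shows that the odd invariants vanish, and that $I_2^c=\frac d2U_1$ and $I_4^c=\frac{d(d-2)}4U_2$. For $c=0$ one has [G]
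$$U_1=\tfrac16\int_\Sigma S,\qquad U_2=\tfrac1{360}\int_\Sigma\big(5S^2-2|\operatorname{Ric}_{g_0}|^2+2|\operatorname{Rm}_{g_0}|^2\big).$$
Thus $I^0_2=\frac d{12}\int S$. For $d\ge3$, decomposing the curvature tensor gives
$$I_4^c=\int_\Sigma\Big(\tfrac{d(6-d)}{720}|E|^2+\tfrac{d(d-2)}{720}|W|^2+\text{a polynomial in }c,S\Big).\tag{4}$$

The first three invariants are multiples of the heat coefficients studied in [PS] and [Liu]. We derive them in the form we need.

**Proposition 1.** *We have $I_0^0=|\Sigma|$, $I_1^0=\frac{d-1}2\int_\Sigma H$, and*
$$I_2^0=\int_\Sigma\Big(\frac{d(d-1)^2(d-2)}8\ell^2+\frac{d^2-2}{4(d+2)}|h^\circ|^2+\frac{d-1}4N+\frac d{12}S\Big).$$

*Proof.* The displayed terms span the contractions of weights $0$, $1$ and $2$. Product collars give the coefficient of $S$.

For the other coefficients, take translation-invariant metrics $g_t$ on a torus. Put $a=\partial_t\log|\xi|_{g_t}$. At $t=0$, equation (1) gives
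$$a=h(\omega,\omega),\qquad a'=3|h\omega|^2+\mathcal R(\omega,\omega)-2a^2,\qquad H'=|h|^2+N.$$
Equation (2) gives
$$e_1=\tfrac12(a-H),\qquad e_2=\tfrac14(a'-H')-\tfrac18(a^2-H^2).$$
Insert these in (3) and average. ∎

**Proposition 2.** *Let $d\ge3$, let $h=\lambda I$ for a constant $\lambda$, and let $b=\frac{d-1}2\lambda$. There are polynomials $F_j$, depending only on $d$, such that*
$$I_3^b=\int_\Sigma\Big(\frac{d-1}8N_1+F_3(\lambda,S,N_0)\Big),$$
$$\begin{aligned}I_4^b=\int_\Sigma\Big(&\frac{d-1}{16}N_2+\frac{d(2d-3)}{16(d+2)}|T|^2+\frac d{24}\langle T,E\rangle\\&+\frac{d(6-d)}{720}|E|^2+\frac{d(d-2)}{720}|W|^2+F_4(\lambda,S,N_0,N_1)\Big).\end{aligned}$$
*If also $\mathcal R_1^\circ=d\lambda T$, then*
$$I_5^b=\int_\Sigma\Big(b\,\frac{(2d-3)(d-2)}{8(d+2)}|T|^2+\frac{bd}{24}\langle T,E\rangle+F_5(\lambda,S,N_0,\dots,N_3)\Big).$$

*Proof.* **Step 1: the possible terms.** The derivatives of $h$ vanish. All the undifferentiated factors have even rank, so a complete contraction contains an even number of tangential derivatives. In weight at most five, a contraction containing such derivatives has only one curvature factor. It is therefore a divergence, and integrates to zero.

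Every other contraction is a power of $\lambda$ times at most two curvature factors. The terms containing no $\mathcal R_i$ add up to the invariant of the cone $dt^2+(1-\lambda t)^2g_0$, on which $\mathcal R\equiv0$. Of the remaining terms, those not absorbed in $F_j$ are:

- $N_1$ in weight three;
- $N_2$, $|T|^2$ and $\langle T,E\rangle$ in weight four;
- $\lambda|T|^2$ and $\lambda\langle T,E\rangle$ in weight five, where we use $\mathcal R_1^\circ=d\lambda T$.

**Step 2: cones.** Consider a collar $g=e^{-2\lambda s}(ds^2+\hat g_s)$. Put $\hat A=-\frac12\hat g_s^{-1}\partial_s\hat g_s$, $\hat H=\operatorname{tr}\hat A$ and $w=e^{-\lambda s}\Lambda_t+b$. Then $A=e^{\lambda s}(\lambda I+\hat A)$, and (1) and (2) become
$$\mathcal R=e^{2\lambda s}(\partial_s\hat A-\lambda\hat A-\hat A^2),\qquad w^2-\partial_sw+\hat H(w-b)=\Delta_{\hat g_s}+b^2.\tag{5}$$
For the cone, $\hat g_s=g_0$ and $w=(\Delta_{g_0}+b^2)^{1/2}$. So the terms containing no $\mathcal R_i$ are given by (4) in weight four, and contribute zero in odd weights.

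**Step 3: the coefficients of $N_1$ and $N_2$.** On a flat torus take $g_t=(1+\varepsilon t^m)g_0$, with $m=3,4$, and work to first order in $\varepsilon$. The symbol $r+v$ of $\Lambda_t$ satisfies
$$2rv-v'=\varepsilon\big(-r^2t^m+\tfrac{dm}2rt^{m-1}\big).$$
For a polynomial $f$, the polynomial solution of $2rv-v'=f$ satisfies
$$v(0)=\int_0^\infty e^{-2rt}f(t)\,dt.\tag{6}$$
Hence $e_m=\varepsilon\, m!\,(d-1)2^{-m-1}$. Since $N_{m-2}=-\varepsilon d\,m!/2$, formula (3) shows that the coefficient of $N_{m-2}$ is $(d-1)2^{-m}$.

**Step 4: the coefficients of $|T|^2$.** Let $T$ be a parallel trace-free symmetric tensor on $(\Sigma,g_0)$. Define $\hat g_s$ by $\hat g_0=g_0$ and
$$\hat A=(s+bs^2)T+\frac{\hat H}dI,\qquad \hat H=\Big(\frac{s^3}3+\frac{3d-2}{12}\lambda s^4\Big)|T|^2.$$
By (5), this collar has $h=\lambda I$, $\mathcal R_0=T$, $\mathcal R_1=d\lambda T$ and $N=O(s^4)$. In particular, the terms $F_j$ do not depend on $T$. We may compute modulo $\lambda^2$ and modulo terms cubic in $T$.

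Take $\Sigma$ to be a flat torus. Put $\tau=T(\omega,\omega)$, $\theta=s^2+\frac23bs^3$ and $w=r+v$. Then (5) reads
$$2rv-\partial_sv=r^2\theta\tau+\Big[\tfrac12r^2\theta^2|T\omega|^2-v^2+\Big(\frac{2r^2}d\int_0^s\hat H-(r-b)\hat H\Big)\Big].$$
With $x=2rs$, the part of $v$ that is linear in $T$ is
$$v_1=\tau\Big(\frac{x^2+2x+2}{8r}+b\,\frac{x^3+3x^2+6x+6}{24r^2}\Big).\tag{7}$$
Thus $e_1=0$, $e_2=\tau/4$ and $e_3=b\tau/4$.

To find the quadratic part, replace $v$ by $v_1$ in the square bracket and apply (6). We use
$$\int_0^\infty e^{-x}(x^2+2x+2)^2dx=76,\qquad \int_0^\infty e^{-x}(x^2+2x+2)(x^3+3x^2+6x+6)\,dx=408 .$$
The three terms in the bracket give, in order, the three terms in each of
$$e_4=\frac38|T\omega|^2-\frac{19}{32}\tau^2-\frac{d-1}{8d}|T|^2,\qquad e_5=b\Big(\frac54|T\omega|^2-\frac{17}8\tau^2-\frac{d-1}{4d}|T|^2\Big).$$
By (3), the coefficients of $|T|^2$ in $I_4^b$ and $I_5^b$ are
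$$\frac{d-4}8+\frac{d+16}{16(d+2)}=\frac{d(2d-3)}{16(d+2)},\qquad b\Big(\frac{d-6}4+\frac{d+30}{8(d+2)}\Big)=b\,\frac{(2d-3)(d-2)}{8(d+2)}.$$

**Step 5: the coefficients of $\langle T,E\rangle$.** Use the collar of Step 4 over $\Sigma=S^2\times\mathbb T^{d-2}$. Let $T$ equal $\tau_1I$ and $\tau_2I$ on the two factors, with $2\tau_1+(d-2)\tau_2=0$. Then $\langle T,E\rangle=2\tau_1$.

Let $\Delta_1,\Delta_2$ be the Laplacians of the factors. Put $\Delta=\Delta_1+\Delta_2$ and $D=\tau_1\Delta_1+\tau_2\Delta_2$. These operators commute, so the calculation (7) applies. To first order in $T$, and modulo $\lambda^2$,
$$\Lambda+b=\Delta^{1/2}+\tfrac14D\big(\Delta^{-3/2}+b\Delta^{-2}\big).$$
Up to an entire function, the part of $\zeta_b(z)/z$ that is linear in $T$ is therefore
$$-\tfrac14\operatorname{Tr}\big(D\Delta^{-(z+4)/2}\big)-\tfrac b4\operatorname{Tr}\big(D\Delta^{-(z+5)/2}\big).$$
The expansion $\operatorname{Tr}e^{-u\Delta_1}=u^{-1}+\frac13+O(u)$ and its derivative give
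$$\operatorname{Tr}(De^{-u\Delta})=(4\pi u)^{-d/2}|\Sigma|\big(-\tau_1/3+O(u)\big).$$
So the residue of $\operatorname{Tr}(D\Delta^{-z/2})$ at $z=d$ is $-\tau_1/3$ times that of $\operatorname{Tr}\Delta^{-z/2}$. The contributions to $I_4^b$ and $I_5^b$ are $d\tau_1|\Sigma|/12$ and $bd\tau_1|\Sigma|/12$, as claimed. ∎

## 3. Determining the boundary

From now on, $\Omega$ is isospectral to $B$ and satisfies one of (A)–(E).

Equation (2) shows that $\Lambda-\Delta_{g_0}^{1/2}$ has order zero, with principal symbol $\frac12(h(\omega,\omega)-H)$. On any manifold with $h=\lambda I$, the operator $\Lambda+b-\Delta_{g_0}^{1/2}$ thus has order $-1$. The min–max principle then gives
$$\sigma_j+b-\sqrt{\mu_j(\Sigma)}\longrightarrow0,\tag{8}$$
where $\mu_j(\Sigma)$ are the Laplace eigenvalues of $\Sigma$.

**Lemma 3.** *The geodesic flow of $\Sigma$ is $2\pi$-periodic, and each component of $\Sigma$ has compact universal cover. If $d=2$, then $\chi(\Sigma)\ge2$.*

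*Proof.* For periodicity we follow [Sp]. By (8) for $B$, the operator $U=e^{2\pi i\Lambda}$ is a scalar plus a compact operator. Hence $UQU^{-1}-Q$ is compact for every pseudodifferential operator $Q$ of order zero. By Egorov's theorem, the time-$2\pi$ geodesic flow preserves every principal symbol, so it is the identity.

The geodesic loops of length $2\pi$ at a point are mutually homotopic, and this family is closed under reversal. Their class therefore has order at most two. So the geodesics of the universal cover are $4\pi$-periodic, and the cover is compact.

For $d=2$, each component is thus $S^2$ or $\mathbb{RP}^2$. It remains to exclude $\Sigma\cong\mathbb{RP}^2$. Since $|\Sigma|=4\pi$, its double cover would have area $8\pi$. On a two-sphere whose geodesics are all closed, they have a common least period $l$ [GG], and the area is $l^2/\pi$ [We]. This gives $l=2\sqrt2\pi$, which does not divide $4\pi$. ∎

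**Lemma 4.** *We have $|\Sigma|=|S^d|$. Along $\Sigma$, $H=d\lambda$ and $\operatorname{Scal}=nd\kappa$. In cases (A)–(D), we also have along $\Sigma$*
$$h=\lambda I,\qquad \operatorname{Ric}=d\kappa g,\qquad S=d(d-1),\qquad E=-T.$$

*Proof.* The invariants $I_0^0$ and $I_1^0$ give $|\Sigma|=|S^d|$ and $\int(\ell-\lambda)=0$. Hence $\int(\ell^2-\lambda^2)=\int(\ell-\lambda)^2$. The trace of the Gauss equation is
$$S=\operatorname{Scal}-2N+d(d-1)\ell^2-|h^\circ|^2.\tag{9}$$

For $d\ge3$, use (9) to eliminate $S$ from $I_2^0(\Omega)=I_2^0(B)$. This gives
$$0=\int_\Sigma\Big(\alpha(\ell-\lambda)^2+\frac{d^2-d-3}{6(d+2)}|h^\circ|^2+\frac d{12}(\operatorname{Scal}-nd\kappa)+\frac{d-3}{12}(N-d\kappa)\Big),$$
where $\alpha=d(d-1)(3d^2-7d+6)/24$. All four terms are nonnegative, and the first three coefficients are positive. So $h=\lambda I$ and $\operatorname{Scal}=nd\kappa$ on $\Sigma$.

For $d=2$, eliminate $|h^\circ|^2$ instead and use Gauss–Bonnet:
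$$0=\int_\Sigma\Big(\tfrac14(\ell-\lambda)^2+\tfrac18(\operatorname{Scal}-6\kappa)\Big)+\frac\pi6\big(\chi(\Sigma)-2\big).$$
By Lemma 3, $\ell=\lambda$, $\operatorname{Scal}=6\kappa$ on $\Sigma$, and $\chi(\Sigma)=2$.

In cases (A)–(D), the tensor $\operatorname{Ric}-d\kappa g$ is nonnegative and has zero trace on $\Sigma$, so it vanishes there. For $d=2$, integrating (9) now gives $\int|h^\circ|^2=2|\Sigma|-8\pi=0$. Finally, (1) gives $\operatorname{Ric}_{g_0}=(d-1)I-T$. ∎

Case (E) and the case $n=4$ of (D) are now set aside until Section 6.

**Lemma 5.** *$\Sigma$ has constant curvature one.*

*Proof.* For $d=2$ this is part of Lemma 4. Let $d\ge3$.

In cases (A) and (C), at points of $\Sigma$ the sectional curvatures of $g$ are at least $\kappa$, and $\operatorname{Ric}=d\kappa g$. So they all equal $\kappa$, and the Gauss equation proves the claim.

In cases (B) and (D), we have $N\ge d\kappa$ with equality at $t=0$. Thus $N_1\ge0$. Comparing $I_3^b$ with its value for $B$ gives $N_1\equiv0$, and hence $N_2\ge0$. Now compare $I_4^b$, using $T=-E$ and the identity
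$$\frac{2d-3}{16(d+2)}-\frac1{24}+\frac{6-d}{720}=\frac{(d-3)(61-d)}{720(d+2)}.$$
We obtain
$$0=\int_\Sigma\Big(\frac{d-1}{16}N_2+\frac{d(d-3)(61-d)}{720(d+2)}|E|^2+\frac{d(d-2)}{720}|W|^2\Big).\tag{10}$$
This step is analogous to Tanno's treatment of the Laplace spectrum of spheres of dimension at most six [T].

*Case (D).* If $4\le d\le60$, then (10) gives $E=W=0$.

If $d=61$, it gives $W=0$. The universal cover of each component is then compact, simply connected and locally conformally flat. By Kuiper's theorem [K], it is conformal to the round sphere. By Obata's theorem [O], a metric of constant scalar curvature in that conformal class has constant sectional curvature.

*Case (B).* Here (1) gives
$$A'=d\kappa I-\operatorname{Ric}_{g_t}+HA.\tag{11}$$
At $t=0$ we have $g_t'=-2\lambda g_0$, an infinitesimal constant rescaling. So the Ricci endomorphism has derivative $2\lambda\operatorname{Ric}_{g_0}$. Differentiating (11) gives $(A'')^\circ=-2\lambda E+d\lambda T$. Therefore
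$$\mathcal R_1^\circ=(A''-2\lambda A')^\circ=d\lambda T.$$
Since $N$ is constant, Proposition 2 yields
$$0=I_5^b(\Omega)-I_5^b(B)=b\,\frac{(d-1)(5d-18)}{24(d+2)}\int_\Sigma|E|^2 .$$
We have $b\ne0$ and $5d\ne18$, so $E=0$. Then (10) gives $W=0$. ∎

**Lemma 6.** *$\Sigma$ is isometric to $S^d$.*

*Proof.* Write $\Sigma=\bigsqcup_iS^d/\Gamma_i$ with finite groups $\Gamma_i\subset O(n)$. Let $\mathcal H_k$ be the space of spherical harmonics of degree $k$ on $S^d$.

By (8), $\sqrt{\mu_j(\Sigma)}-\sqrt{\mu_j(S^d)}\to0$. Both sequences take values in the uniformly separated set $\{\sqrt{k(k+d-1)}\}$, so they eventually agree. Hence the numbers
$$\delta_k=\sum_i\dim\mathcal H_k^{\Gamma_i}-\dim\mathcal H_k$$
vanish for large $k$. Molien's formula gives
$$\sum_k\delta_kx^k=\sum_i\frac1{|\Gamma_i|}\sum_{\gamma\in\Gamma_i}\frac{1-x^2}{\det(I-x\gamma)}-\frac{1-x^2}{(1-x)^n}.$$
The left side is a polynomial. The right side tends to zero as $x\to\infty$, because $n\ge3$. So all $\delta_k$ vanish. Now $\delta_0=0$ says that $\Sigma$ is connected, and $|\Sigma|=|S^d|$ forces the group to be trivial. ∎

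## 4. Determining the interior

The next proof is the maximum principle argument of Hang and Wang [HW], written for all $\kappa$.

**Lemma 7.** *If $\operatorname{Ric}\ge d\kappa g$, $\Sigma=S^d$ and $h=\lambda I$ with $\lambda\ge0$, then $g$ has constant curvature $\kappa$.*

*Proof.* For $\kappa>0$, Reilly's theorem [R] states that $\operatorname{Ric}\ge d\kappa g$ and $H\ge0$ force the first Dirichlet eigenvalue to be at least $n\kappa$, with equality only for the hemisphere. We may therefore assume, for every $\kappa$, that this eigenvalue exceeds $n\kappa$.

Let $f$ be a coordinate function on $S^d$. Solve $\Delta u=n\kappa u$ with $u|_\Sigma=f$. Put $\psi=\partial_\nu u$ and $\Phi=|\nabla u|^2+\kappa u^2$. Bochner's formula gives
$$-\tfrac12\Delta\Phi\ge|\nabla^2u+\kappa ug|^2.$$
On $\Sigma$, with gradients taken tangentially,
$$\Phi=1+\psi^2-\lambda^2f^2,\qquad \tfrac12\partial_\nu\Phi=\langle\nabla f,\nabla\psi\rangle-\lambda|\nabla f|^2-d\lambda\psi(\psi-\lambda f).$$

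The maximum of $\Phi$ is attained on $\Sigma$. If it exceeds $1$, then at a boundary maximum point $|\psi|>\lambda|f|$ and $\psi\nabla\psi=\lambda^2f\nabla f$. Otherwise $|\psi|\le\lambda|f|$ everywhere, and any zero of $f$ is a maximum point with $\psi=0$. In both cases we have a maximum point at which
$$|\nabla\psi|\le\lambda|\nabla f|\quad\text{and}\quad\psi(\psi-\lambda f)\ge0.$$
There $\partial_\nu\Phi\le0$. By Hopf's lemma $\Phi$ is constant, so $\nabla^2u=-\kappa ug$.

We obtain $n$ independent solutions of this equation. A solution is determined by $(u,\nabla u)$ at one point. So at each point their gradients span a subspace of codimension at most one. By the Ricci identity, this subspace lies in the nullity of $R-R_\kappa$, where $R_\kappa$ is the tensor of constant curvature $\kappa$. An algebraic curvature tensor with such a nullity is zero. ∎

In all the cases under consideration, $\Omega$ is now Einstein, with $\Sigma=S^d$ and $h=\lambda I$. Equation (11) determines the Taylor series of $g_t$ from these data, so it is the same as for $B$.

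Glue $C=\mathbb M_\kappa\setminus\operatorname{int}B$ to $\Omega$. The result is a smooth, complete, connected Einstein manifold $M$. Einstein metrics are real analytic in harmonic coordinates [DK], so $M$ has constant curvature $\kappa$ everywhere. Hence $M=\mathbb M_\kappa/G$, where $G$ is a discrete group of isometries acting freely.

Since $n\ge3$, the region $C$ is simply connected. Its preimage in $\mathbb M_\kappa$ thus consists of pairwise disjoint congruent copies $\gamma C$, $\gamma\in G$.

If $\lambda\ge0$, any two congruent copies of $C$ meet. Indeed, for $\kappa\le0$ they have bounded complements, and for $\kappa>0$ they contain closed hemispheres. So $G$ is trivial and $\Omega\cong B$.

For $\lambda<0$, the next proposition completes the proofs of (A) and (B).

## 5. Caps larger than a hemisphere

In this section we rescale so that $\kappa=1$.

**Proposition 8.** *Let $n\ge3$, and let $C\subset S^n$ be the closed ball with centre $p$ and radius $a<\pi/2$. Let $G\ne\{1\}$ be a finite group of isometries acting freely, such that the balls $\gamma C$ are disjoint. Then*
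$$\Omega=\Big(S^n\setminus\bigcup_{\gamma\in G}\gamma\operatorname{int}C\Big)\Big/G$$
*is not Steklov isospectral to $B=S^n\setminus\operatorname{int}C$.*

*Proof.* Suppose that they are isospectral. Put $R=\frac12\min_{\gamma\ne1}\operatorname{dist}(p,\gamma p)$, so that $a<R\le\pi/2$.

**Step 1: the eigenfunctions of $B$.** Use polar coordinates $(t,\omega)$ at $p$. Let $k\ge1$ and $\mu=k(k+d-1)$. For $Y\in\mathcal H_k$, let $u_Y=y_k(t)Y(\omega)$ be harmonic on $S^n\setminus\{p\}$, with $y_k(a)=1$. Thus
$$(\sin^dt\;y_k')'=\mu\sin^{d-2}t\;y_k,\qquad y_k\sim \text{const}\cdot(\pi-t)^k\ \text{ as }t\to\pi .$$
It follows that $y_k>0$ and $y_k'<0$ on $(0,\pi)$. The positive function $w_k=-\sin t\;y_k'/y_k$ satisfies
$$\sin t\;w_k'=w_k^2-(d-1)w_k\cos t-\mu,\qquad w_k(\pi)=k.$$
The right side is negative when $0<w_k<k$ and positive when $w_k>k+d-1$. In view of the limit at $\pi$, this forces $k\le w_k\le k+d-1$. Hence, for $a\le t<\pi$,
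$$q(t)^{k+d-1}\le y_k(t)\le q(t)^k,\qquad q(t)=\frac{\tan(a/2)}{\tan(t/2)}.\tag{12}$$
Also
$$|\nabla u_Y|^2=\frac{y_k^2}{\sin^2t}\big(w_k^2Y^2+|\nabla Y|^2\big).\tag{13}$$

The nonzero Steklov eigenvalues of $B$ are $s_k=-y_k'(a)$. By (8), for large $k$ the number $s_k$ is at distance at least some fixed $\delta>0$ from the rest of the spectrum.

**Step 2: an upper bound from isospectrality.** Let $Y,Z\in\mathcal H_k$ be real with unit $L^2$ norm. Their $C^1$ norms grow at most polynomially in $k$.

The function $\sum_\gamma u_Y\circ\gamma^{-1}$ descends to a harmonic function on $\Omega$. Let $f_Y$ be its boundary value on $\partial C$. For $\gamma\ne1$, the point $\gamma p$ is at distance at least $2R-a$ from $\partial C$. So (12) and (13) give
$$\|f_Y-Y\|+\|(\Lambda-s_k)f_Y\|\le k^{O(1)}q(2R-a)^k.$$
By isospectrality, $|x|\le x^2/\delta$ on the spectrum of $\Lambda-s_k$. Therefore
$$|\langle(\Lambda-s_k)f_Y,f_Z\rangle|\le\delta^{-1}\|(\Lambda-s_k)f_Y\|\,\|(\Lambda-s_k)f_Z\|.$$
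Combining the last two estimates gives
$$|\langle(\Lambda-s_k)f_Y,Z\rangle|\le k^{O(1)}q(2R-a)^{2k}.\tag{14}$$

**Step 3: an exact formula.** We move this pairing to bisecting hyperspheres, as in Herring's formula for double wells.

For $\gamma\ne1$, let $D_\gamma$ be the hemisphere of points closer to $\gamma p$ than to $p$. Let $\iota_\gamma$ be the reflection in $\partial D_\gamma$. The isometry $O_\gamma=\iota_\gamma\gamma$ fixes $p$, so it acts on $\mathcal H_k$. Put
$$v_\gamma=u_Y\circ\gamma^{-1},\qquad Q_\gamma(Y,Z)=\int_{D_\gamma}\langle\nabla u_Y,\nabla u_Z\rangle .$$
Then $v_\gamma\circ\iota_\gamma=u_{O_\gamma Y}$.

Let $\eta$ be the outward normal of $D_\gamma$. Apply Green's formula on $S^n\setminus(C\cup D_\gamma)$, reflect $v_\gamma$, and apply Green's formula on $D_\gamma$:
$$\begin{aligned}\int_{\partial C}(u_Z\partial_\nu v_\gamma-v_\gamma\partial_\nu u_Z)&=\int_{\partial D_\gamma}(u_Z\partial_\eta v_\gamma-v_\gamma\partial_\eta u_Z)\\&=-\int_{\partial D_\gamma}\partial_\eta\big(u_Z\,u_{O_\gamma Y}\big)=-2Q_\gamma(O_\gamma Y,Z).\end{aligned}$$
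The sum of the left sides over $\gamma\neq1$ is the pairing in (14). Hence
$$\Big|\sum_{\gamma\ne1}Q_\gamma(O_\gamma Y,Z)\Big|\le k^{O(1)}q(2R-a)^{2k}.\tag{15}$$
Fix $t_1\in(R,2R-a)$. To reach a contradiction, it suffices to find, for large even $k$, functions $Y,Z$ for which the sum is at least $c\,q(t_1)^{2k}$, with $c>0$ independent of $k$.

**Step 4: a lower bound.** If $R=\pi/2$, freeness forces $G=\{\pm I\}$. For even $k$ and $Y=Z$, the sum is the energy of $u_Y$ on $\{t>\pi/2\}$. The required bound follows from (12) and (13).

Now let $R<\pi/2$. Put $G_0=\{\gamma:\operatorname{dist}(p,\gamma p)=2R\}$. For $\gamma\in G_0$, let $\xi_\gamma\in S^d$ be the direction from $p$ to $\gamma p$. Since $O_\gamma(\gamma^{-1}p)=\gamma p$, we have $O_\gamma\xi_{\gamma^{-1}}=\xi_\gamma$.

Let $Z_\xi\in\mathcal H_k$ be the unit zonal harmonic that is positive at its pole $\xi$. As $k$ is even, $Z_{-\xi}=Z_\xi$. For $\gamma\in G_0$ define
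$$\mathcal E_k=Q_\gamma(Z_{\xi_\gamma},Z_{\xi_\gamma}),\qquad M_k=\int_{D_\gamma}\frac{k^2y_k^2}{\sin^2t}.$$
These numbers do not depend on $\gamma\in G_0$.

The function $t$ attains its minimum on $\overline{D_\gamma}$ only at the point $(R,\xi_\gamma)$. By (12), $M_k\ge c(t_2)q(t_2)^{2k}$ for every $t_2\in(R,\pi)$. By (12) again, the complement of any fixed neighbourhood of that point contributes an exponentially small fraction of $M_k$.

Consider $P_k=Z_\xi^2+|\nabla Z_\xi|^2/\mu$ as a function of the angle $\vartheta$ from $\xi$. It has three properties.

1. It is bounded by a power of $k$.
2. It is nonincreasing on $[0,\pi/2]$. Indeed, the zonal equation gives $P_k'=-2(d-1)\cot\vartheta\,(Z_\xi')^2/\mu$.
3. It converges to $c_d\sin^{1-d}\vartheta$ locally uniformly on $(0,\pi)$, where $c_d>0$. This is Darboux's formula for a Jacobi polynomial and its derivative [Sz, Theorem 8.21.8].

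By (13), $|\nabla u_{Z_\xi}|^2$ is uniformly comparable to $P_k\,k^2y_k^2/\sin^2t$. Properties 2 and 3 show that $\liminf \mathcal E_k/M_k\ge c\sin^{1-d}\vartheta$ for every small $\vartheta>0$. Since $d\ge2$, we get $\mathcal E_k/M_k\to\infty$.

Properties 1 and 3 show that $Q_\gamma(Z_\xi,Z_\xi)=O(M_k)$ for $\gamma\in G_0$ and fixed $\xi\ne\pm\xi_\gamma$. For $\gamma\notin G_0\cup\{1\}$, the same bound holds for every $\xi$, because $\inf_{D_\gamma}t>R$.

Fix $\gamma_0\in G_0$, and take $Y=Z_{\xi_{\gamma_0^{-1}}}$ and $Z=Z_{\xi_{\gamma_0}}$. A term in (15) equals $\mathcal E_k$ if $\gamma\in G_0$ and both $O_\gamma Y$ and $Z$ have poles $\pm\xi_\gamma$. This happens for $\gamma=\gamma_0$. Every other term is $o(\mathcal E_k)$ by Cauchy–Schwarz. For large even $k$, the sum is therefore at least $\mathcal E_k/2\ge c\,q(t_1)^{2k}$. This contradicts (15). ∎

## 6. Euclidean balls in dimensions three and four

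It remains to prove (E) and the case $n=4$ of (D). Now $\kappa=0$, $\lambda=1$, $b=(n-2)/2$ and $\operatorname{Scal}\ge0$. By Lemma 4, $|\Sigma|=|S^d|$, and on $\Sigma$ we have $H=d$ and $\operatorname{Scal}=0$. For $n=4$ we also have $h=I$, $N=0$ and $S=6$ there.

We relate a regularized trace to a mass. For closed manifolds this idea appears in work of Morpurgo, Steiner, Okikiolu [Ok] and Ludewig [Lud].

We use the following **positive mass theorem** [ABL, Theorem 1.1]. Consider an oriented manifold of dimension $3\le n\le7$ that is asymptotic to the half-space $\mathbb R^n_+$ at a rate greater than $(n-2)/2$. Its boundary need not be connected. Suppose that its scalar curvature and boundary mean curvature are nonnegative and integrable. Then the mass
$$\mathfrak m=\lim_{r\to\infty}\Big(\int_{S^{n-1}_{r,+}}(g_{ij,j}-g_{jj,i})\frac{x^i}r+\int_{S_r^{n-2}}g_{\alpha n}\frac{x^\alpha}r\Big)$$
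is nonnegative, and it vanishes only for the flat half-space.

**Step 1: the conformal operator.** Let $L=\Delta+\frac{n-2}{4(n-1)}\operatorname{Scal}$ and $P=\Lambda+b$. Define
$$P_*f=\partial_\nu u+\tfrac{n-2}{2(n-1)}Hf,\qquad\text{where } Lu=0,\quad u|_\Sigma=f.$$
The Dirichlet principle gives $P_*\ge P>0$.

For $L$, the potential is added to the right side of (2). It vanishes on $\Sigma$, so $P_*-P$ has order at most $-2$. Thus $P^{-z}-P_*^{-z}$ is a holomorphic family of order $-z-3$. It is trace class near $z=1$, because $d\le3$. Writing $\mathcal Z(P)$ for the finite part of $\operatorname{Tr}P^{-z}$ at $z=1$, we get
$$\mathcal Z(P)=\mathcal Z(P_*)+\operatorname{Tr}(P^{-1}-P_*^{-1}).\tag{16}$$
The last term is nonnegative, and it vanishes only if $P=P_*$.

**Step 2: the Green function.** Choose a conformal metric $\tilde g$ equal to $(1-t)^{-2}g$ near $\Sigma$, and do the same on $B$. By conformal covariance, $P_*$ is unchanged. The new second fundamental form is $\tilde h=h-I$, which has zero trace. For $n=4$ we have $\tilde h=0$, and (5) gives $\tilde N=0$ on $\Sigma$.

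In Fermi coordinates $y$ centred at $x\in\Sigma$,
$$\tilde g=\delta+J_x(y)+O(|y|^{n-1}),$$
where $J_x$ is a homogeneous polynomial of degree $n-2$. For $n=3$ it is linear in $\tilde h$. For $n=4$ it is linear in $\operatorname{Rm}_{g_0}$ and $\tilde{\mathcal R}$.

Call a universal $O(d)$-invariant linear function of $J_x$ a *local term*. A local term is a multiple of $\operatorname{tr}\tilde h$ for $n=3$, and a combination of $S$ and $\tilde N$ for $n=4$. Therefore **every local term has the same value at $x$ as on the ball.**

Let $G_x$ solve $\tilde LG_x=0$, with the Neumann condition away from $x$ and with $G_x\sim|y|^{2-n}$ at $x$. Its boundary value is $c_nP_*^{-1}(x,\cdot)$, where $c_n>0$. It is positive by the maximum principle, applied in the metric $g$. We claim that
$$G_x=|y|^{2-n}+\Gamma_x(y/|y|)+a_x\log|y|+m(x)+O_2(|y|^{1/2}),\tag{17}$$
where $\Gamma_x$ and $a_x$ depend linearly and equivariantly on $J_x$. The notation $O_2$ includes the corresponding bounds on two derivatives.

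Indeed, $\tilde L|y|^{2-n}=|y|^{-2}\varphi(y/|y|)+O(|y|^{-1})$, with $\varphi$ linear in $J_x$. Choose $a_x$ to cancel the mean of $\varphi$. Cancel the rest by solving a Neumann problem on the unit hemisphere for $\Gamma_x$, with mean zero. After these terms are subtracted from $G_x$, the remainder solves a local Neumann problem with right side $O(|y|^{-1})$. It lies in $W^{2,p}$ for every $1<p<n$, and hence in $C^{1/2}$. Rescaled Schauder estimates give (17).

On the ball, $G_x$ is a smooth multiple of $X\mapsto|X-x|^{2-n}$, so it has no logarithmic term. Since $a_x$ is a local term, $a_x=0$ on $\Omega$ too. Let $m_B$ be the constant value of $m$ on the ball.

**Step 3: $m(x)\ge m_B$.** The metric $G_x^{4/(n-2)}\tilde g$ on $\Omega\setminus\{x\}$ is scalar-flat and has minimal boundary. In the coordinates $X=y/|y|^2$ it equals
$$\Big(1+\tfrac4{n-2}m(x)|X|^{2-n}\Big)\delta+\Theta_x(X)+O_2(|X|^{3/2-n}),$$
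where $\Theta_x$ is homogeneous of degree $2-n$ and depends linearly and equivariantly on $J_x$. Its mass is therefore $C_nm(x)$ plus a local term, with $C_n>0$. For the ball this metric is the flat half-space. Hence
$$\mathfrak m=C_n\big(m(x)-m_B\big).$$

If $\Omega$ is orientable, the positive mass theorem gives $m(x)\ge m_B$. Equality forces the metric to be the flat half-space.

If $\Omega$ is not orientable, let $x_1,x_2$ be the lifts of $x$ to the orientation cover. The same argument applies on that cover, and $G_x$ lifts to $G_{x_1}+G_{x_2}$. Thus $m(x)=m(x_1)+G_{x_2}(x_1)>m_B$.

**Step 4: the trace formula.** In normal coordinates on $\Sigma$ at $x$, the kernel $P_*^{-z}(x,y)$ has the form [Se]
$$(2\pi)^{-d}\int e^{-iy\cdot\xi}\Big(\mathbf 1_{|\xi|\ge1}\sum_{j=0}^{d-1}p_j(z,\xi)+\varrho(z,\xi)\Big)d\xi .$$
Here $p_j$ is homogeneous of degree $-z-j$, and is a universal polynomial of weight $j$ in the jets of $\tilde g$. The remainder $\varrho$ is holomorphic near $z=1$ with values in $L^1$.

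Compare two numbers. The first is the finite part at $z=1$ of the diagonal value. The second is the spherical mean of the degree-zero term in the expansion of $P_*^{-1}(x,y)$ as $y\to0$. The remainder and the terms with $j<d-1$ contribute the same amount to both, namely
$$(2\pi)^{-d}\Big(\int\varrho(1,\xi)\,d\xi-\sum_{j<d-1}\int_{|\xi|<1}p_j(1,\xi)\,d\xi\Big).$$
The term $p_{d-1}$ has weight $n-2$, so it contributes a local term to each.

By (17), $\mathcal Z(P_*)$ is thus the integral over $\Sigma$ of $c_n^{-1}m(x)$ plus a local term. The number $\mathcal Z(P)$ is a Steklov spectral invariant, and $P=P_*$ on the ball. Subtracting (16) for $B$ from (16) for $\Omega$ gives
$$0=c_n^{-1}\int_\Sigma(m-m_B)+\operatorname{Tr}(P^{-1}-P_*^{-1}).$$
Both terms are nonnegative, so both vanish.

**Step 5: conclusion.** Since $P=P_*$, the solution of $Lu=0$ with boundary value $1$ satisfies
$$\int_\Omega\Big(|\nabla u|^2+\tfrac{n-2}{4(n-1)}\operatorname{Scal}\,u^2\Big)=0.$$
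Hence $\operatorname{Scal}\equiv0$.

Choose $x$ with $m(x)=m_B$. By Step 3, $(\Omega\setminus\{x\},g)$ is isometric to $(\mathbb R^n_+,U^{4/(n-2)}\delta)$ for some $U>0$. The conditions $\operatorname{Scal}=0$ and $H=d$ say that $U$ is harmonic and that $\partial_\nu U=bU^{n/(n-2)}$ on the boundary.

By Li and Zhu [LZ], every positive solution of this problem has the form $c|X-X_0|^{2-n}$, with $X_0$ outside the closed half-space. So $g$ is flat, and part (A) gives $\Omega\cong B$. This completes the proof of the Theorem. ∎
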